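\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
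\DeclareMathOperator{\dv}{div}

\title[Stochastic Boussinesq equations: a Lagrangian proof]{On the well-posedness of stochastic Boussinesq equations: a short Lagrangian proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Boussinesq equations describe fluids driven by buoyancy. Alonso-Or\'an and Bethencourt de Le\'on proved that the inviscid 2D system with transport noise is locally well-posed for vorticity in $H^2$ and temperature in $H^3$. We give a short proof of this theorem. In Lagrangian variables, and after one nearest-point projection, the system becomes a stochastic differential equation with bounded Lipschitz coefficients in a Hilbert space. No regularisation, compactness argument or high-order cancellation estimate is needed, and the noise may be rougher than in the original proof. We also recover their blow-up criterion.
\end{abstract}

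\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the Boussinesq approximation, temperature is carried by an incompressible fluid and acts back on it through buoyancy. This is a basic description of convection in the atmosphere and the ocean, and its deterministic local theory is classical \cite{CN}. Since computations cannot resolve all scales of such a flow, it is natural to model the small ones by a random velocity. Holm \cite{Holm} showed how to do so while keeping the circulation structure of the equations. The resulting noise is of transport type.

Crisan, Flandoli and Holm \cite{CFH} proved local well-posedness for the 3D Euler equations with this noise, and Alonso-Or\'an and Bethencourt de Le\'on \cite{AB} did so for the 2D Boussinesq equations. The difficulty is that the noise loses one derivative and its It\^o correction loses two. In \cite{AB} the equations are truncated and regularised by hyperviscosity. Uniform bounds come from a cancellation between the singular terms, and the limit is taken by stochastic compactness. Abstract versions of this scheme appear in \cite{ART,TW}. The second dispenses with compact embeddings, but both rest on regular approximations and on the cancellation.

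There are also Lagrangian approaches to stochastic Euler equations. For bounded vorticity in 2D, see \cite{BFM}. Flandoli and Luo \cite{FL} and Londo\~no and Olivera \cite{LO} factor out the flow of the noise and then run a pathwise fixed point argument. This uses the theory of stochastic flows, the It\^o--Wentzell formula and rather smooth noise ($C^{5,\alpha}$ in \cite{LO}). Closest to the present paper are \cite{MMS,BMS}. Following Ebin and Marsden \cite{EM} and Elworthy \cite{Elw}, they treat the Euler equations with additive noise as a stochastic differential equation with regular coefficients on a manifold of Sobolev diffeomorphisms.

The aim of this paper is to derive the theorem of \cite{AB} from the basic existence theorem for Lipschitz equations. The argument rests on three observations.
\begin{itemize}
\item The equation for the particle map loses no derivatives. Its coefficients are bounded in a strong norm and Lipschitz in a weaker one.
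\item The nearest-point projection onto a ball of the \emph{strong} norm, taken in the \emph{weak} norm, makes these coefficients globally Lipschitz. Existence and strong continuity in time then come together.
\item Along the particle map, the difference of two solutions obeys an equation without noise. Uniqueness is then a pathwise Gr\"onwall argument.
\end{itemize}
Several ingredients are old. Closed Lagrangian equations for the deterministic system can be found in \cite{CVW}. Pairing bounds in a strong norm with Lipschitz estimates in a weak one is Kato's method \cite{Kato}, used in Lagrangian form in \cite{PR,LO}. Projection onto a ball is a familiar cut-off when only one norm is involved \cite{KL}, and restarting from small balls at stopping times appears, for instance, in \cite{Hor}.

\subsection*{Main results.}
On $\T^2=\R^2/(2\pi\mathbb{Z})^2$, consider the Stratonovich system
\begin{align}
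\dd\omega+\LL_u\omega\dd t+\sum_{i=1}^\infty\LL_{\xi_i}\omega\circ\mathrm{d}B^i_t&=\partial_1\theta\dd t,\label{main1}\\
\dd\theta+\LL_u\theta\dd t+\sum_{i=1}^\infty\LL_{\xi_i}\theta\circ\mathrm{d}B^i_t&=0.\label{main2}
\end{align}
Here $\LL_v=v\cdot\nabla$, the velocity $u$ is obtained from $\omega$ by the Biot--Savart law, and the $B^i$ are independent Brownian motions. The $\xi_i$ are given divergence-free vector fields, and we assume
\begin{equation}\tag{H}\label{H}
\sum_{i=1}^\infty\norm{\xi_i}_{H^3}^2<\infty,\qquad b:=\frac12\sum_{i=1}^\infty\xi_i\cdot\nabla\xi_i\in H^3.
\end{equation}
The series for the It\^o drift $b$ converges absolutely in $H^2$ by the first condition. Local and maximal solutions are understood as in \cite{AB}; see Subsection \ref{sec:def}. The main theorem corresponds to \cite[Theorems 1.1 and 3.11]{AB}.

\begin{theorem}\label{th1}
Assume \eqref{H} and let $(\omega_0,\theta_0)\in H^2\times H^3$. Then \eqref{main1}--\eqref{main2} has a unique maximal solution $(\tau_{\max},\omega,\theta)$ in $H^2\times H^3$. Every local solution with the same datum is a restriction of it. Almost surely $\tau_{\max}>0$, and either $\tau_{\max}=\infty$ or
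\[
\limsup_{t\nearrow\tau_{\max}}\big(\norm{\omega_t}_{H^2}+\norm{\theta_t}_{H^3}\big)=\infty .
\]
\end{theorem}

The same construction gives the blow-up criterion \cite[Theorem 1.2]{AB}, which is not used in the proof of Theorem \ref{th1}.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, almost surely on $\{\tau_{\max}<\infty\}$,
\[
\int_0^{\tau_{\max}}\big(\norm{\nabla u_t}_{L^\infty}+\norm{\nabla\theta_t}_{L^\infty}\big)\dd t=\infty .
\]
\end{theorem}

\begin{remark}\label{rem:H}
Hypothesis \eqref{H} is weaker than the one used in the proof in \cite{AB}. The standing assumption (3.5) of that paper displays only the first half of \eqref{H}, for fields of class $C^4$. However, its $H^3$ estimates (Subsection 4.3 and Lemma 5.4 there) apply its Proposition 3.1 with $k=3$, whose stated hypothesis is
\[
\sum_{i=1}^\infty\norm{\xi_i}_{H^4}^2<\infty .
\]
This implies \eqref{H}, because $\norm{\xi_i\cdot\nabla\xi_i}_{H^3}\lesssim\norm{\xi_i}_{H^4}^2$. Our theorems therefore cover every noise covered by that proof, and more. For example, $b=\frac12\dv\sum_i\xi_i\otimes\xi_i$ vanishes for spatially homogeneous noise, so in that case summability in $H^3$ is enough. We do not prove the theorems with the condition on $b$ deleted, and we do not know whether they then remain true.
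\end{remark}

\subsection*{Plan of the paper.}
\begin{itemize}
\item Section \ref{sec:eq} writes the equations in It\^o form and in Lagrangian variables.
\item Section \ref{sec:prel} fixes the notation, the tools and the notions of solution.
\item Section \ref{sec:proof} proves Theorem \ref{th1}.
\item Section \ref{sec:blow} proves Theorem \ref{th2}, and Section \ref{sec:concl} contains closing comments.
\item Appendix \ref{app} proves the elementary composition estimates used throughout.
\end{itemize}

\section{The stochastic Boussinesq equations}\label{sec:eq}

\subsection{The It\^o form}
Write $\LL_i=\LL_{\xi_i}$ and $K=\nabla^\perp\Delta^{-1}$, where $\Delta^{-1}$ discards the zero Fourier mode. With the abbreviation
\[
\DD_ug:=\dd g+\LL_ug\dd t+\sum_i\LL_ig\dd B^i-\frac12\sum_i\LL_i^2g\dd t,
\]
the It\^o form of \eqref{main1}--\eqref{main2} is
\begin{equation}\label{ito}
\DD_u\omega=\partial_1\theta\dd t,\qquad \DD_u\theta=0,\qquad u=K\omega .
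\end{equation}
From now on all stochastic integrals are It\^o integrals, and $\circ$ denotes composition.

\subsection{Lagrangian variables}
Our unknowns are the particle map $X$ and the vorticity $z$ that each particle has gained through buoyancy. They determine the Eulerian fields by
\begin{equation}\label{fields}
\omega=(\omega_0+z)\circ X^{-1},\qquad \theta=\theta_0\circ X^{-1},\qquad u=K\omega,
\end{equation}
and they are required to solve
\begin{equation}\label{lag}
\dd X=(u+b)\circ X\dd t+\sum_i\xi_i\circ X\dd B^i,\qquad
\dd z=(\partial_1\theta)\circ X\dd t,\qquad (X_0,z_0)=(\id,0).
\end{equation}
We shall solve \eqref{fields}--\eqref{lag} first and then check that it gives the only solution of \eqref{ito}.

\section{Preliminaries and notation}\label{sec:prel}

\subsection{Functional and stochastic setting}
We write $a\lesssim a'$ if $a\le Ca'$ for a deterministic constant $C$ depending only on the two quantities in \eqref{H}.

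\subsubsection{Sobolev spaces}
All function spaces are on $\T^2$. We use the norms $\norm{g}_{H^k}^2=\sum_{|\alpha|\le k}\norm{\partial^\alpha g}_{L^2}^2$ and denote the $L^2$ product by $\langle\cdot,\cdot\rangle$. Recall that $H^3$ is an algebra embedded in $C^1$, that $\dv K\omega=0$, and that
\begin{equation}\label{prod}
\norm{gh}_{H^j}\lesssim\norm{g}_{H^2}\norm{h}_{H^j},\qquad
\norm{K\omega}_{H^{j+1}}\lesssim\norm{\omega}_{H^j},\qquad j=0,1,2 .
\end{equation}
The operators $\LL_u$ and $\LL_i$ are antisymmetric in $L^2$. Moreover $\sum_i\norm{\LL_ig}_{L^2}^2\lesssim\norm{g}_{H^1}^2$ and $\sum_i\norm{\LL_i^2g}_{L^2}\lesssim\norm{g}_{H^2}$, so $\DD_ug$ makes sense in $L^2$ for continuous adapted $H^2$-valued $g$.

\subsubsection{Composition}
Let $\GG=\{\id+f:\ f\in H^3(\T^2,\R^2),\ \norm{f}_{H^3}\le\delta\}$, with the topology of $H^3$. The following standard facts are proved in Appendix \ref{app}.

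\begin{proposition}\label{comp}
There is an absolute constant $\delta\in(0,1]$ such that every element of $\GG$ is a $C^1$ diffeomorphism of $\T^2$ and, for $X,Y\in\GG$ and either choice of sign,
\begin{align}
\norm{g\circ X^{\pm1}}_{H^k}&\lesssim\norm{g}_{H^k},&&0\le k\le3,\label{c1}\\
\norm{g\circ X^{\pm1}-h\circ Y^{\pm1}}_{H^{k-1}}&\lesssim\norm{g-h}_{H^{k-1}}+\norm{g}_{H^k}\norm{X-Y}_{H^2},&&1\le k\le3.\label{c2}
\end{align}
Moreover, $(g,X)\mapsto g\circ X^{\pm1}$ is continuous from $H^k\times\GG$ to $H^k$ for $0\le k\le3$.
\end{proposition}

\subsubsection{Stochastic tools}
We fix a filtered probability space $(\Xi,\FF,(\FF_t),\mathbb{P})$ satisfying the usual conditions, on which the $B^i$ are independent $(\FF_t)$-Brownian motions. Besides It\^o's isometry and formula in Hilbert spaces \cite[Chapter 4]{DZ}, we use one result \cite[Chapter 7]{DZ}.

\begin{theorem}[Lipschitz equations]\label{lip}
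Let $W$ be a separable Hilbert space. Let $F:W\to W$ and $(\Sigma_i)_i:W\to\ell^2(W)$ be $\FF_0$-measurable random maps that are bounded and Lipschitz with deterministic constants. Then the equation $\dd Z=F(Z)\dd t+\sum_i\Sigma_i(Z)\dd B^i$, $Z_0=0$, has a unique continuous adapted solution on $[0,\infty)$.
\end{theorem}

\subsection{Notions of solution}\label{sec:def}
Put $\HH=H^2\times H^3$ and $U=(\omega,\theta)$. Statements on an interval $[0,\tau]$ refer to its finite times and hold almost surely.

\begin{definition}[Local solution]
A local solution is a pair $(\tau,U)$ such that $\tau$ is a stopping time, $U_{\cdot\wedge\tau}$ is adapted with continuous paths in $\HH$, and the integrated form of \eqref{ito} holds in $L^2$ on $[0,\tau]$.
\end{definition}

\begin{definition}[Maximal solution]
Consider pairs $(\tau,U)$ for which $\tau>0$ is an increasing limit of stopping times $\tau_n$ and each $(\tau_n,U)$ is a local solution. Such a pair is maximal if $\tau'\le\tau$ for every such pair $(\tau',U')$ with $U'=U$ on $[0,\tau\wedge\tau')$.
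\end{definition}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Existence and uniqueness of maximal solutions}
The theorem follows by repeating a single step, which we state for random data.

\begin{proposition}\label{step}
Let $U_0$ be an $\FF_0$-measurable $\HH$-valued datum and put $R=1+\norm{U_0}_{\HH}$. There is a local solution $(\sigma,U)$ with $0<\sigma\le1/R$ and the following properties.
\begin{enumerate}
\item[(a)] $\E[R\sigma\mid\FF_0]\ge c$, where $c\in(0,1]$ depends only on the fields $\xi_i$.
\item[(b)] Every local solution $(\tau',U')$ with datum $U_0$ equals $U$ on $[0,\sigma\wedge\tau']$.
\end{enumerate}
\end{proposition}

We first deduce the theorem. Subsections \ref{sec:lag}--\ref{sec:uni} then prove the proposition.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\tau_0=0$. Given a local solution up to $\tau_n\le n$, apply Proposition \ref{step} with datum $U_{\tau_n}$, filtration $(\FF_{\tau_n+t})_t$ and Brownian motions $B^i_{\tau_n+t}-B^i_{\tau_n}$. This extends the solution up to the stopping time $\tau_{n+1}=\tau_n+\sigma_n$. Set $\tau_{\max}=\sum_n\sigma_n>0$ and $R_n=1+\norm{U_{\tau_n}}_\HH$.

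Since $e^{-s}\le1-s/2$ on $[0,1]$, property (a) gives $\E[e^{-R_n\sigma_n}\mid\FF_{\tau_n}]\le1-c/2$. By successive conditioning, $\E\exp(-\sum_{n<m}R_n\sigma_n)\le(1-c/2)^m$, so $\sum_nR_n\sigma_n=\infty$ almost surely. If $\sum_n\sigma_n<\infty$, the sequence $R_n$ must be unbounded. This is the blow-up alternative.

Let $(\tau',U')$ be a local solution with datum $U_0$, and suppose $U'=U$ on $[0,\tau'\wedge\tau_n]$. Restart $U'$ at $\tau_n$, giving it datum $U_{\tau_n}$ and lifetime zero on $\{\tau'\le\tau_n\}$. Property (b) extends the equality to $[0,\tau'\wedge\tau_{n+1}]$, so by induction it holds for all $n$. The event $\{\tau_{\max}\le\tau',\ \tau_{\max}<\infty\}$ is null, since on it $U'$ would be both continuous and unbounded on $[0,\tau_{\max}]$. Thus every local solution is a restriction of $U$, and $(\tau_{\max},U)$ is maximal. Any other maximal solution is also a restriction of $U$, and its own maximality forces the two lifetimes to agree.
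\end{proof}

\subsection{Solution of the Lagrangian equations}\label{sec:lag}
Let
\[
V=H^3(\T^2,\R^2)\times H^2,\qquad W=H^2(\T^2,\R^2)\times H^1,\qquad \BB=\{Z\in V:\norm{Z}_V\le\delta\},
\]
with the product Hilbert norms. For $Z=(f,z)\in\BB$, put $X=\id+f\in\GG$ and define $\omega,\theta,u$ by \eqref{fields}. Then \eqref{lag} reads $\dd Z=F(Z)\dd t+\sum_i\Sigma_i(Z)\dd B^i$, $Z_0=0$, where
\[
F(Z)=\big((u+b)\circ X,\ (\partial_1\theta)\circ X\big),\qquad \Sigma_i(Z)=(\xi_i\circ X,\ 0).
\]

\medskip\noindent\textsl{Step 1: Bounds in $V$ and Lipschitz bounds in $W$.}
By \eqref{c1} and \eqref{prod}, we have $\norm{\omega}_{H^2}+\norm{\theta}_{H^3}+\norm{u}_{H^3}\lesssim R$. Using \eqref{c1} again, together with \eqref{H},
\begin{equation}\label{bound}
\norm{F(Z)}_V\lesssim R,\qquad \sum_i\norm{\Sigma_i(Z)}_V^2\lesssim1 .
\end{equation}
For $Z,Z'\in\BB$, estimate \eqref{c2} with the minus sign gives
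\[
\norm{\omega-\omega'}_{H^1}+\norm{\theta-\theta'}_{H^2}\lesssim R\norm{Z-Z'}_W .
\]
The same bound follows for $\norm{u-u'}_{H^2}$ and $\norm{\partial_1\theta-\partial_1\theta'}_{H^1}$. Now \eqref{c2} with the plus sign gives
\begin{equation}\label{lipW}
\norm{F(Z)-F(Z')}_W\lesssim R\norm{Z-Z'}_W,\qquad
\norm{\Sigma_i(Z)-\Sigma_i(Z')}_W\lesssim\norm{\xi_i}_{H^3}\norm{Z-Z'}_W .
\end{equation}

\medskip\noindent\textsl{Step 2: The projection.}
The ball $\BB$ is convex and weakly compact in $V$, so it is closed in $W$. Let $\Pi:W\to\BB$ send each point to its nearest point in $\BB$ \emph{for the norm of $W$}. Like every projection onto a closed convex subset of a Hilbert space, $\Pi$ is $1$-Lipschitz. By \eqref{bound} and \eqref{lipW}, the equation
\begin{equation}\label{proj}
Z_t=\int_0^tF(\Pi Z_s)\dd s+M_t,\qquad M_t=\sum_i\int_0^t\Sigma_i(\Pi Z_s)\dd B^i_s,
\end{equation}
has bounded, globally Lipschitz coefficients on $W$. They are $\FF_0$-measurable, since they depend continuously on $U_0$. Theorem \ref{lip} gives a global solution. (If $R$ is unbounded, multiply the coefficients by the indicator of $\{m\le R<m+1\}$, solve, and sum the solutions over $m\ge1$.)

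Closed balls of $V$ are closed in $W$, so the integrands in \eqref{proj} are predictable as $V$-valued processes. By \eqref{bound}, both integrals exist in $V$. Hence \emph{$Z$ is adapted and has continuous paths in $V$}. The stopping time
\[
\sigma=\inf\{t\ge0:\norm{Z_t}_V=\delta\}\wedge R^{-1}
\]
is therefore positive. On $[0,\sigma]$ we have $\Pi Z=Z$, so \eqref{lag} holds there. By Proposition \ref{comp}, the process $U=(\omega,\theta)$ defined by \eqref{fields} is adapted and continuous in $\HH$.

\medskip\noindent\textsl{Step 3: Proof of \textup{(a)}.}
Either $R\sigma=1$, or $\delta=\norm{Z_\sigma}_V\lesssim R\sigma+\norm{M_\sigma}_V$. As $R\sigma\le1$, in both cases $1\lesssim R\sigma+\norm{M_\sigma}_V^2$. It\^o's isometry and \eqref{bound} give
\[
\E\big[\norm{M_\sigma}_V^2\mid\FF_0\big]\lesssim\E[\sigma\mid\FF_0]\le\E[R\sigma\mid\FF_0],
\]
and (a) follows.

\subsection{Return to the Eulerian equations}
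We keep the processes $X$ and $u$ just constructed on $[0,\sigma]$.

\begin{lemma}\label{vol}
The maps $X_t$ preserve Lebesgue measure.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{vol}]
Fix $x$. Since $f\mapsto Df(x)$ is bounded on $H^3$, the matrix $J_t=DX_t(x)$ satisfies
\begin{equation}\label{J}
\dd J=G_0J\dd t+\sum_iG_iJ\dd B^i,\qquad G_0=(Du+Db)(X_t(x)),\quad G_i=D\xi_i(X_t(x)).
\end{equation}
For $2\times2$ matrices, $\det(J+GJ)=(1+\tr G+\det G)\det J$. It\^o's formula thus gives
\[
\dd\det J=\det J\,\Big[\Big(\tr G_0+\sum_i\det G_i\Big)\dd t+\sum_i\tr G_i\dd B^i\Big].
\]
Here $\tr G_i=0$ and $\dv u=0$. Also $\dv b=\frac12\sum_i\tr\big((D\xi_i)^2\big)=-\sum_i\det D\xi_i$, because each $D\xi_i$ is traceless. The bracket vanishes, so $\det J=1$. By continuity, this holds for all $x$ and $t$ simultaneously.
\end{proof}

The next lemma is the method of characteristics. We prove it by duality.

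\begin{lemma}\label{char}
Let $\rho\le\sigma$ be a stopping time. Let $g$ and $h$ be adapted processes on $[0,\rho]$, continuous in $H^2$ and in $L^2$ respectively. Then, on $[0,\rho]$,
\[
\DD_ug=h\dd t\qquad\Longleftrightarrow\qquad g_t\circ X_t=g_0+\int_0^th_s\circ X_s\dd s .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{char}]
Let $\varphi\in C^\infty(\T^2)$. By It\^o's formula for $\varphi(X_t(x))$ and the definition of $b$,
\[
\dd(\varphi\circ X)=\Big(\LL_u\varphi+\frac12\sum_i\LL_i^2\varphi\Big)\circ X\dd t+\sum_i(\LL_i\varphi)\circ X\dd B^i .
\]
All the integrals exist in $H^2$, where point evaluations are bounded, so this is an identity in $H^2$.

Assume the formula for $g\circ X$. By Lemma \ref{vol}, $\langle g,\varphi\rangle=\langle g\circ X,\varphi\circ X\rangle$, and the factor $g\circ X$ has finite variation in $L^2$. Therefore
\[
\dd\langle g,\varphi\rangle=\langle h,\varphi\rangle\dd t+\Big\langle g,\LL_u\varphi+\frac12\sum_i\LL_i^2\varphi\Big\rangle\dd t+\sum_i\langle g,\LL_i\varphi\rangle\dd B^i .
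\]
Integrating by parts and letting $\varphi$ run over a countable dense set, we obtain $\DD_ug=h\dd t$.

Conversely, assume $\DD_ug=h\dd t$. The process $\psi=\varphi\circ X^{-1}$ is continuous in $H^2$, and $\DD_u\psi=0$ by the first part. Apply It\^o's product rule in $L^2$ to $\langle g,\psi\rangle$. By antisymmetry, the terms of first order in $\LL_u$ and $\LL_i$ cancel, and so do the remaining ones:
\[
\tfrac12\langle\LL_i^2g,\psi\rangle+\tfrac12\langle g,\LL_i^2\psi\rangle+\langle\LL_ig,\LL_i\psi\rangle=0 .
\]
Thus $\dd\langle g,\psi\rangle=\langle h,\psi\rangle\dd t$. By Lemma \ref{vol}, this says $\dd\langle g\circ X,\varphi\rangle=\langle h\circ X,\varphi\rangle\dd t$, as required.
\end{proof}

By \eqref{fields} and \eqref{lag}, we have $\theta_t\circ X_t=\theta_0$ and $\omega_t\circ X_t=\omega_0+\int_0^t(\partial_1\theta_s)\circ X_s\dd s$. Lemma \ref{char} shows that $(\sigma,U)$ is a local solution of \eqref{ito}.

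\subsection{Local uniqueness}\label{sec:uni}
It remains to prove (b). Let $(\tau',U')$ be a local solution with datum $U_0$. Put $\tilde\omega=\omega'-\omega$, $\tilde\theta=\theta'-\theta$ and $\tilde u=K\tilde\omega$. On $[0,\sigma\wedge\tau']$,
\[
\DD_u\tilde\omega=(\partial_1\tilde\theta-\tilde u\cdot\nabla\omega')\dd t,\qquad
\DD_u\tilde\theta=-\tilde u\cdot\nabla\theta'\dd t .
\]
Lemma \ref{char} turns these equations into
\[
\tilde\omega_t\circ X_t=\int_0^t(\partial_1\tilde\theta-\tilde u\cdot\nabla\omega')_s\circ X_s\dd s,\qquad
\tilde\theta_t\circ X_t=-\int_0^t(\tilde u\cdot\nabla\theta')_s\circ X_s\dd s .
\]
Take the $H^1$ norm of the first identity and the $H^2$ norm of the second. By \eqref{c1} and \eqref{prod},
\[
\norm{\tilde\omega_t}_{H^1}+\norm{\tilde\theta_t}_{H^2}\lesssim\int_0^t\big(1+\norm{U'_s}_\HH\big)\big(\norm{\tilde\omega_s}_{H^1}+\norm{\tilde\theta_s}_{H^2}\big)\dd s .
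\]
Gr\"onwall's lemma, applied to each path, gives $U'=U$. This completes the proof of Proposition \ref{step}, and hence of Theorem \ref{th1}. \qed

\section{The blow-up criterion}\label{sec:blow}

Along the particle map, the derivatives of the solution are It\^o processes in $L^2$. The usual energy estimate can therefore be made without mollification.

\begin{proof}[Proof of Theorem \ref{th2}]
In Steps 1 and 2 we work on the interval $[0,\sigma]$ of Proposition \ref{step}.

\medskip\noindent\textsl{Step 1: Derivatives along the flow.}
Let $(g,h,m)$ be $(\omega,\partial_1\theta,2)$ or $(\theta,0,3)$, and put $p_\alpha=\partial^\alpha h-[\partial^\alpha,\LL_u]g$. We claim that for $|\alpha|\le m$, in $H^{m-|\alpha|}$,
\begin{equation}\label{der}
\dd\big((\partial^\alpha g)\circ X\big)=(p_\alpha+r_\alpha)\circ X\dd t+\sum_iq_{\alpha,i}\circ X\dd B^i,
\end{equation}
for some predictable processes with $\norm{r_\alpha}_{H^{m-|\alpha|}}^2+\sum_i\norm{q_{\alpha,i}}_{H^{m-|\alpha|}}^2\lesssim\norm{g}_{H^m}^2$. For $\alpha=0$ this holds with $r_0=q_{0,i}=0$.

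Assume \eqref{der} for some $|\alpha|<m$ and write $v=\partial^\alpha g$. Since $\det DX=1$, the chain rule gives $(\nabla v)\circ X=A\nabla(v\circ X)$, where $A=\cof DX$ is the cofactor matrix. On $2\times2$ matrices, $\cof$ is linear and multiplicative. So $A$ satisfies \eqref{J} in $H^2$, with each $G_i$, $i\ge0$, replaced by $\cof G_i$. It\^o's rule for the product $H^2\times H^j\to H^j$, with $j=m-|\alpha|-1$, shows that $(\nabla v)\circ X$ has the form \eqref{der}, with $p_\alpha$, $r_\alpha$, $q_{\alpha,i}$ replaced respectively by
\[
\nabla p_\alpha+(\cof Du)\nabla v,\qquad
\nabla r_\alpha+(\cof Db)\nabla v+\sum_i(\cof D\xi_i)\nabla q_{\alpha,i},\qquad
\nabla q_{\alpha,i}+(\cof D\xi_i)\nabla v .
\]
As $\dv u=0$, we have $\cof Du=-(Du)^T$. The $l$-th component of the first expression is therefore $\partial_lp_\alpha-[\partial_l,\LL_u]v=p_{\alpha+e_l}$. The other two obey the required bound by \eqref{prod}, \eqref{H} and the Cauchy--Schwarz inequality. The claim follows by induction.

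\medskip\noindent\textsl{Step 2: The energy inequality.}
Put $\EE=1+\norm{\omega}_{H^2}^2+\norm{\theta}_{H^3}^2$ and $N=1+\norm{\nabla u}_{L^\infty}+\norm{\nabla\theta}_{L^\infty}$. By Leibniz's rule and $\nabla\omega=\nabla(\nabla^\perp\cdot u)$, each commutator $[\partial^\alpha,\LL_u]g$ is a sum of products $\partial^\beta v\,\partial^\gamma w$, where $|\beta|+|\gamma|\le2$ and $v,w$ are components of $\nabla u$ or $\nabla\theta$. The Gagliardo--Nirenberg inequality $\norm{\nabla v}_{L^4}^2\lesssim\norm{v}_{L^\infty}\norm{v}_{H^2}$ gives
\[
\norm{\partial^\beta v\,\partial^\gamma w}_{L^2}\lesssim\norm{v}_{L^\infty}\norm{w}_{H^2}+\norm{v}_{H^2}\norm{w}_{L^\infty}.
\]
Hence $\norm{p_\alpha}_{L^2}\lesssim N\EE^{1/2}$. By Lemma \ref{vol} and \eqref{der}, the process $\norm{\partial^\alpha g}_{L^2}^2=\norm{(\partial^\alpha g)\circ X}_{L^2}^2$ has drift
\[
2\langle\partial^\alpha g,p_\alpha+r_\alpha\rangle+\sum_i\norm{q_{\alpha,i}}_{L^2}^2\lesssim N\EE .
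\]
Summing over $\alpha$ and $g$, we find that $\EE$ is an It\^o process with drift at most $CN\EE$.

\medskip\noindent\textsl{Step 3: Conclusion.}
Step 2 applies with the same $C$ on every interval $[\tau_n,\tau_{n+1}]$. Thus $S_t=\EE_t\exp(-C\int_0^tN_s\dd s)$, stopped at any $\tau_n$, is a nonnegative continuous local supermartingale. The maximal inequality gives $\mathbb{P}(\sup_{t\le\tau_n}S_t>\lambda)\le\EE_0/\lambda$ for all $n$, so $S$ is almost surely bounded on $[0,\tau_{\max})$. If $\tau_{\max}<\infty$, then $\EE$ is unbounded by Theorem \ref{th1}. This forces $\int_0^{\tau_{\max}}N_t\dd t=\infty$, which is the assertion.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have obtained the well-posedness theorem and the blow-up criterion of \cite{AB} from a single Lipschitz equation. The general cancellation inequalities \cite[Theorem 1.3]{AB} are neither used nor reproved here. They apply to first-order noise operators that need not come from a flow, and such operators lie outside our method.

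Two questions are left open.
\begin{itemize}
\item The condition $b\in H^3$ is used because $b\circ X$ is part of the drift of $X$. Can it be dropped, as discussed in Remark \ref{rem:H}?
\item The Boussinesq coupling enters only through a few Sobolev bounds. Does the same projection give equally short proofs for other models with advected quantities, and on domains with boundary?
\end{itemize}

\appendix
\section{The composition estimates}\label{app}

These estimates are classical; compare \cite{EM}. We include the proof for completeness.

\begin{proof}[Proof of Proposition \ref{comp}]
Choose $\delta$ so small that, for $\norm{f}_{H^3}\le\delta$, the matrix $Df$ has operator norm at most $1/2$ both pointwise and as a multiplier of $H^j$, $j=0,1,2$. This is possible by \eqref{prod}. By the contraction principle and the inverse function theorem, $X=\id+f$ is a $C^1$ diffeomorphism of $\R^2$. It commutes with lattice translations, so it is a diffeomorphism of $\T^2$. Also, multiplication by $DX=I+Df$ is an isomorphism of $H^j$, with uniform bounds.

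A change of variables gives \eqref{c1} for $k=0$. For $k\ge1$ use $D(g\circ X)=((Dg)\circ X)DX$. By induction on $k$, the function $g$ lies in $H^k$ if and only if $g\circ X$ does, and
\[
\norm{D(g\circ X)}_{H^{k-1}}\simeq\norm{(Dg)\circ X}_{H^{k-1}}\simeq\norm{Dg}_{H^{k-1}},
\]
where $\simeq$ denotes $\lesssim$ in both directions. This proves \eqref{c1} for both signs.

The set $\GG$ is convex, so $X_\lambda=Y+\lambda(X-Y)\in\GG$ for $0\le\lambda\le1$. For smooth $g$,
\begin{equation}\label{ftc}
g\circ X-g\circ Y=\int_0^1\big((Dg)\circ X_\lambda\big)(X-Y)\dd\lambda .
\end{equation}
By \eqref{prod} and \eqref{c1}, the $H^{k-1}$ norm of this is $\lesssim\norm{g}_{H^k}\norm{X-Y}_{H^2}$, and the bound extends to $g\in H^k$ by density. Adding $(g-h)\circ Y$ gives \eqref{c2} with the plus sign.

Since $H^3$ is an algebra, \eqref{ftc} also gives $\norm{g\circ X-g\circ Y}_{H^3}\lesssim\norm{g}_{H^4}\norm{X-Y}_{H^3}$. So $X\mapsto g\circ X$ is continuous for smooth $g$. Density and \eqref{c1} give joint continuity on $H^k\times\GG$.

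Finally, both statements for the minus sign follow from those for the plus sign and the identity
\[
g\circ X^{-1}-h\circ Y^{-1}=(v\circ Y-v\circ X+g-h)\circ Y^{-1},\qquad v=g\circ X^{-1}. \qedhere
\]
\end{proof}

\end{document}
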